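# Anomalous trap-size scaling of three-dimensional hard-core bosons at half filling: rigorous bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hard-core Bose-Hubbard model on the cubic lattice in a trap $V=(r/l)^p$. Ceccarelli and Nespolo proposed, from a local-density argument and simulations, that at $\mu=0$ the standard trap exponent $\theta(p)$ is replaced by the larger value $\theta(2p)$.

We prove that the exponent is indeed anomalous. By folding imaginary time we obtain an inequality, valid at every temperature, in which a weak potential affects the one-body correlations only through its square and its gradient. At the critical temperature, with no scaling hypothesis, the $j$-th moment correlation length is at least of order $l^{p/(p+1+p/j)}$ for every $j\ge p$. A harmonic trap therefore has $\theta\ge2/3$, which excludes $\theta(2)=0.573$. At the same temperature and $\mu>0$, we obtain $\theta\ge1/2$ on the half-filled shell of the cloud, which excludes the exponent $0.402$ of an ordinary condensate edge. We do not derive the exact value $\theta(2p)$.

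## I. Introduction

Near a continuous transition, the response of a system to a slowly varying field is governed by universal exponents. Which exponent applies depends on how the field couples to the critical modes, and a symmetry may remove the leading coupling. Cold atoms in optical lattices are a natural setting for this question, since they are almost always held in a trap [1].

Lattice bosons are described by the Bose-Hubbard (BH) model [2]. In the hard-core limit $n_x\in\{0,1\}$, and with unit energy scale $J$, its Hamiltonian is

$$
H=-\frac12\sum_{\langle xy\rangle}(b_x^\dagger b_y+b_y^\dagger b_x)-\sum_xh_xn_x,\qquad h_x=\mu-\Big(\frac{|x|}{l}\Big)^p, \tag{1}
$$

where $l$ is the trap size and $p\ge1$. Without the trap, $\mu=0$ corresponds to half filling. We consider the correlation function $G(x,y)=\frac12\langle b_x^\dagger b_y+b_yb_x^\dagger\rangle\ge0$, for which $G(x,x)=1/2$. The susceptibility and the moment correlation lengths about a site $x_0$ are

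$$
\chi_t=\sum_yG(x_0,y),\qquad \xi_j^{\,j}=\frac1{\chi_t}\sum_y|y-x_0|^jG(x_0,y). \tag{2}
$$

Trap-size scaling (TSS) theory [3] predicts that at criticality $G$ decays rapidly beyond a distance $l^\theta$. By TSS with exponent $\theta$ we mean that $\xi_j=O(l^\theta)$ for every fixed $j$. The renormalisation group gives [3,4]

$$
\theta(p)=\frac{p\nu}{1+p\nu}.
$$

The three-dimensional XY exponents $\nu=0.6717(1)$ and $\eta=0.0381(2)$ [5] yield $\theta(1)=0.402$, $\theta(2)=0.573$ and $\theta(4)=0.729$.

Building on a two-dimensional study [6], Ceccarelli and Nespolo [7] argued that $\theta(2p)$ replaces $\theta(p)$ at $\mu=0$. They treated the trap as a local shift of the phase boundary $T_c(\mu)$ and expanded this boundary about its maximum. Their Monte Carlo data favour $\theta(4)$ over $\theta(2)$ for a harmonic trap. Delfino and Vicari [8] later found the exponent $\theta(1)$ at the edge of a trapped condensate. These results rest on scaling assumptions and numerical evidence. To our knowledge, no nontrivial bound on $\theta$ has been proved for this transition.

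We show that at $\mu=0$ and $T=T_c$,

$$
1+\xi_j\ \ge\ c\,l^{\,p/(p+1+p/j)}\quad(j\ge p),\qquad\text{hence}\qquad\theta\ge\frac p{p+1}. \tag{3}
$$

The proof uses neither the local-density approximation nor any property of $T_c(\mu)$ at $\mu\ne0$.

The closest rigorous work is that of Heeney, Lis, Ryan and Ueltschi [9]. They relate the worldlines of this model to dimers and prove a Simon-Lieb inequality [10] by switching a path between two configurations. They also use a reflection inequality to show that, at zero potential, correlations are monotone in imaginary time. Our proof uses both ideas, switching and reflection. Switching alone bounds the effect of a potential at first order and leads to $\theta\ge p/(p+2)$, which is compatible with $\theta(p)$. The new step is to cancel that first order, with bounds uniform in the volume.

Section II develops the folded representation and collects the facts we need about the homogeneous gas. Section III proves the comparison inequality and applies it at $\mu=0$ and $\mu>0$. Section IV summarises what is established and what remains open. Throughout, $c$ and $C$ are positive constants that do not depend on the volume or on $l$.

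## II. Homogeneous system

### A. Worldlines

It is convenient to allow any finite set of sites $\Lambda$ and to write, up to a constant,

$$
\mathcal H=\beta H=-\sum_{u,w}K_{uw}b_w^\dagger b_u-\sum_u\phi_u\big(n_u-\tfrac12\big).
$$

Here $K$ is symmetric, with non-negative entries and zero diagonal, and $\phi$ is real. In Eq. (1), $K=\beta/2$ on bonds and $\phi=\beta h$.

Imaginary time $\tau\in[-\frac12,\frac12]$ is periodic. A configuration $\omega$ consists of occupations $n_u(\tau)\in\{0,1\}$ with finitely many jumps, which we call *events*. A hop $u\to w$ lowers $n_u$ and raises $n_w$ at the same time. A *source* raises one occupation and a *sink* lowers one.

Let $\Omega_\emptyset$ be the set of configurations with hops only. Let $\Omega(P,P')$ be the set with, in addition, a source at the space-time point $P$ and a sink at $P'$. We abbreviate $(x,0)$ to $x$. Integrals over configurations mean a sum over the discrete data and a Lebesgue integral over the hop times. The Dyson expansion gives

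$$
Z=\int_{\Omega_\emptyset}W,\qquad ZG(P,P')=\int_{\Omega(P,P')}W,\qquad
W=\prod_{\rm hops}K_{uw}\ e^{\sum_u\phi_u\int(n_u-\frac12)d\tau}. \tag{4}
$$

For $x\ne y$ this reproduces $G(x,y)$. The symbol $G$ without arguments denotes the equal-time matrix. With $\phi_+=\max(0,\max_u\phi_u)$, we show in the Appendix that

$$
G(x,(u,\tau))\le2e^{\phi_+}(Ge^K)(x,u),\qquad G((w,\tau),y)\le2e^{\phi_+}(e^KG)(w,y). \tag{5}
$$

Set $\sigma_u=2n_u(\frac12)-1$. For any function $\psi$ on $\Lambda$, integration by parts gives

$$
\sum_u\psi_u\int(n_u-\tfrac12)\,d\tau=\frac12\sum_u\psi_u\sigma_u+\sum_{{\rm hops}\ u\to w}\tau\,(\psi_u-\psi_w). \tag{6}
$$

A source at $(z,\tau)$ adds $-\tau\psi_z$ to the right-hand side, and a sink adds $+\tau\psi_z$. A potential is thus equivalent to a weight on a single time slice, together with a change of the hopping that involves only its gradient.

### B. Folding imaginary time

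We may assume that the events at nonzero times have distinct values of $|\tau|<\frac12$, apart from the two ends of a hop. For $a\in[0,\frac12]$ define

$$
s_u(a)=n_u(a)+n_u(-a)-1,\qquad t_u(a)=n_u(a)-n_u(-a).
$$

One of these numbers is zero and the other is $\pm1$. Call $(u,a)$ *active* if $s_u(a)\ne0$. Every site is active at the *top*, $a=\frac12$, where $s_u=\sigma_u$. It is also active at the *bottom*, $a=0$, unless it carries a source or sink at time zero.

Each event at a time $\tau\neq0$ is the endpoint, at $a=|\tau|$, of exactly one maximal active interval. Joining the two intervals at the ends of each hop, we obtain disjoint curves, which we call *strands*. A strand is either a closed loop or an arc. The ends of an arc lie at the top, at the bottom, or at a source or sink with $\tau\ne0$. We call two sites *paired* if their top points are the two ends of one strand.

**Lemma 1.** To *flip* a strand, reverse $s$ on its intervals and move each of its events from $\tau$ to $-\tau$. This produces a valid configuration with the same strands and the same directed hops. Flips are commuting involutions and preserve the measure. Moreover, paired sites have opposite values of $\sigma$.

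*Proof.* Consider an event that changes $n_u$ by $e=\pm1$ at time $\tau$. As $a$ increases through $|\tau|$, the event changes $t_u$ by $e$ and $s_u$ by $e\,{\rm sgn}\,\tau$. A flip leaves $t$ unchanged and reverses the jump of $s$ at each event on the strand. This is exactly the effect of $\tau\to-\tau$ at fixed $e$, so the new configuration is valid. The active set is unchanged and hop times are only reflected, which gives the next two claims.

Finally, orient active intervals upwards where $s=1$ and downwards where $s=-1$. At a hop, $s$ rises at one end and falls at the other, so this orientation is consistent along a strand. An arc with two top ends therefore starts where $\sigma=-1$ and finishes where $\sigma=1$. ∎

At $\phi=0$ the flips preserve $W$. For a uniform potential, Eq. (6) and an average over flips give

$$
\frac{Z(\mu)}{Z(0)}=\Big\langle\big[\cosh(\beta\mu/2)\big]^{N}\Big\rangle_{\mu=0}, \tag{7}
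$$

where $N$ counts the strands that join the bottom to the top. Hyperbolic cosines also occur in the standard loop representations [11], but their arguments there grow with the winding of the loops. In Eq. (7) each strand contributes $1+O(\mu^2)$, however long it is.

The lemma also shows that, at $\phi=0$ and for $x\ne y$, the connected density correlation equals $-\frac14{\rm Prob}(x,y\text{ paired})$. It is therefore non-positive, and its sum over $y\neq x$ is at least $-\frac14$, at every temperature.

### C. Critical temperature

Let $G_0$ be the correlation function of the untrapped gas at $\mu=0$ on a cubic torus of even side $M$. Define

$$
\chi_M(\beta)=\sum_yG_0(0,y),\qquad\chi(\beta)=\limsup_{M\to\infty}\chi_M(\beta),\qquad\beta_c=\inf\{\beta:\chi(\beta)=\infty\}.
$$

Thus $T_c=1/\beta_c$ is the temperature at which the susceptibility first diverges on cooling. Reference [7] estimates $T_c=1.00801(4)$, but we do not use this value.

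We need two results of Dyson, Lieb and Simon [12] for this model, which is the spin-$\frac12$ XY model. The first is long-range order at large $\beta$, so that $\beta_c<\infty$. The second is the equal-time infrared bound

$$
0\le\widehat G_0(k)\le C/|k|^2\qquad(k\neq0),
$$

uniform in $M$ and in $\beta$ on compact subsets of $(0,\infty)$. We show in Sec. III that $\beta_c>0$ and that $\chi(\beta)\to\infty$ as $\beta\uparrow\beta_c$.

The infrared bound implies, uniformly for $\beta\in[\beta_c/2,\beta_c)$ and $\varrho\ge1$,

$$
\limsup_{M\to\infty}\ \max_w\sum_{|y|\le\varrho}G_0(w,y)\le C\varrho^2. \tag{8}
$$

To see this, let $\Gamma=\{y:|y|_\infty\le\lceil\varrho\rceil\}$ and $f=\varrho^{-3}\,1_\Gamma*1_\Gamma$. Then $f\ge1$ for $|y|\le\varrho$, while $0\le\widehat f\le C\varrho^3$ and $M^{-3}\sum_k\widehat f(k)=f(0)\le C$. The sum in Eq. (8) is at most $M^{-3}\sum_k\widehat G_0(k)\widehat f(k)$. The term $k=0$ vanishes as $M\to\infty$, since $\chi(\beta)<\infty$. The ranges $0<|k|\le1/\varrho$ and $|k|>1/\varrho$ each contribute at most $C\varrho^2$.

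## III. Trapped system

We compare two models on the same set $\Lambda$. Model 0 has hopping $K^0$ and zero potential. Model 1 has hopping $K^1$ and an arbitrary potential $\phi$. Fix $\epsilon\in[0,1]$, let $\psi_u$ be $\phi_u$ truncated to the interval $[-\epsilon,\epsilon]$, and put $r_u=\phi_u-\psi_u$. Define

$$
D_{uw}=|r_u|\,\delta_{uw}+|K^0_{uw}-K^1_{uw}|+K^0_{uw}\big(\epsilon^2+|\psi_u-\psi_w|\big). \tag{9}
$$

**Theorem 1.** There is a constant $C$, depending only on an upper bound for $\phi_+$, such that, entry by entry,

$$
|G_1-G_0|\le C\,G_1\,e^{K^1}D\,e^{K^0}G_0. \tag{10}
$$

Where $|\phi|\le\epsilon$, the potential thus enters only through $\epsilon^2$ and its gradient. The choice $\epsilon=0$ gives the first-order bound.

*Proof.* The diagonal entries agree, so fix $x\ne y$.

*Step 1: changing the weights.* Put $S=\exp(\frac12\sum_u\psi_u\sigma_u)$ and

$$
R=\prod_{u\ \rm unpaired}\frac1{\cosh(\psi_u/2)}\ \prod_{\{u,w\}\ \rm paired}\frac1{\cosh[(\psi_u-\psi_w)/2]}.
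$$

Each strand contributes at most one factor to $R$, and each factor lies in $[e^{-\epsilon^2/2},1]$. By Lemma 1, $R$ is invariant under flips and the average of $S$ over all flips is $1/R$. Introduce the weights

$$
A=S\,R\prod_{\rm hops}K^0_{uw},\qquad
B=S\prod_{\rm hops}\Big[K^1_{uw}e^{\tau(\psi_u-\psi_w)}\Big]\,e^{\sum_ur_u\int(n_u-\frac12)d\tau}.
$$

The flip average of $A$ is the weight $W$ of model 0. By Eq. (6), $B$ is the weight $W$ of model 1, apart from source and sink factors. These factors equal one at time zero and always lie between $e^{-1/2}$ and $e^{1/2}$.

Hence the integrals of $A$ over $\Omega_\emptyset$ and $\Omega(x,y)$ are $Z_0$ and $Z_0G_0(x,y)$. Those of $B$ are $Z_1$ and $Z_1G_1(x,y)$. Flips preserve the union of $\Omega((w,\tau),y)$ and $\Omega((w,-\tau),y)$, so Eq. (5) gives

$$
\int d\tau\int_{\Omega(x,(u,\tau))}\!\!B\ \int_{\Omega((w,\pm\tau),y)}\!\!A\ \le\ C\,I(u,w), \tag{11}
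$$

where

$$
I(u,w)=Z_0Z_1\,(G_1e^{K^1})(x,u)\,(e^{K^0}G_0)(w,y).
$$

*Step 2: moving the source.* Take $\omega\in\Omega(x,y)$ and $\omega'\in\Omega_\emptyset$, with occupations $n$ and $n'$. Each event of either configuration ends exactly one maximal time interval on which $n\ne n'$. Joining these intervals through the hops gives closed loops and one path $\gamma$ from $x$ to $y$. The path runs forwards in time where $(n,n')=(1,0)$ and backwards where $(n,n')=(0,1)$. It follows the hops of $\omega$ and runs against those of $\omega'$.

For a point $P$ inside an interval of $\gamma$, exchange $n$ and $n'$ along $\gamma$ from $x$ to $P$. As in Lemma 1, each event on this portion passes to the other configuration and keeps its type. At $P$ the first occupation now rises and the second falls. We therefore obtain

$$
\alpha\in\Omega(P,y),\qquad\alpha'\in\Omega(x,P).
$$

The map $(\omega,\omega',P)\mapsto(\alpha,\alpha',P)$ preserves the measure. It is injective, because $\gamma$ can still be read off from $(\alpha,\alpha')$ and the exchange can be undone. The exchange along all of $\gamma$ is a measure-preserving bijection onto $\Omega_\emptyset\times\Omega(x,y)$.

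Setting $F(P)=A(\alpha)B(\alpha')$, we conclude that

$$
Z_0Z_1\,[G_0(x,y)-G_1(x,y)]=\int\!\!\int\,[F(x)-F(y)]\,d\omega\,d\omega'. \tag{12}
$$

It remains to bound the total variation of $F$ along $\gamma$.

*Step 3: variation along the path.* The exchange conserves $n+n'$, so $S(\alpha)S(\alpha')$ is constant along $\gamma$. This is where the first order in $\psi$ cancels.

The factor $R(\alpha)$ depends only on the pairing of top points. This pairing does not change when $P$ crosses $\tau=0$ or $\tau=\frac12$. In those cases the source belongs, on both sides, to a short strand joining it to the bottom or the top. Nor does it change when $P$ leaves $x$ or reaches $y$. Three contributions remain.

**(a) Motion along a site $z$.** The term containing $r$ gives $|dF|=|r_z|F\,|d\tau|$. By the injectivity in Step 2 and Eq. (11), the contribution to Eq. (12) is at most $C\sum_z|r_z|I(z,z)$.

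**(b) Passage through a hop $u\to w$ of $\gamma$ at time $\tau$.** On one side of the passage, the hop belongs to $\alpha$ and is adjacent to the source, which is at $u$. Merge the two into a source at $w$. On the other side, the hop belongs to $\alpha'$ and is adjacent to the sink, which is at $w$. Merge these into a sink at $u$. Both operations give the same pair

$$
\hat\alpha\in\Omega((w,\tau),y),\qquad\hat\alpha'\in\Omega(x,(u,\tau)).
$$

If $(u,|\tau|)$ is inactive in $\hat\alpha$, merging only shortens a strand. If it is active, merging reconnects at most two strands. At most two factors of $R$ are then replaced by at most two others, so $\ln R$ changes by at most $\epsilon^2$. The two values of $F$ are therefore

$$
K^0_{uw}e^{\vartheta}A(\hat\alpha)B(\hat\alpha')\quad\text{and}\quad K^1_{uw}e^{\tau(\psi_u-\psi_w)}A(\hat\alpha)B(\hat\alpha'),\qquad|\vartheta|\le\epsilon^2.
$$

They differ by at most $CD_{uw}A(\hat\alpha)B(\hat\alpha')$.

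The data $(\hat\alpha,\hat\alpha',u,w,\tau)$ determine the original pair. Indeed, one follows the path from $x$ until it ends at $(u,\tau)$ or $(w,\tau)$, undoes the exchange, and restores the hop. The time of the hop becomes the variable $\tau$ of Eq. (11). The contribution is thus at most $C\sum_{u,w}D_{uw}I(u,w)$.

**(c) Passage through $(z,\tau)$, when $\alpha$ has a hop with an end at $(z,-\tau)$.** The source and the hop then exchange their order in folded time. If the short interval between them is active, it joins them both before and after, and $R$ is unchanged. Otherwise they exchange the two active intervals adjacent to them. This reconnects at most two strands, so $|\Delta F|\le C\epsilon^2F$, with $F$ evaluated just before the passage.

Suppose that the source and the hop lie on the same strand. The reconnection then reverses part of this strand or detaches a loop from it. Its far end is still joined to the source, so again $R$ is unchanged.

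We may therefore assume that they lie on different strands. Take $\alpha$ just before the passage and flip the strand of the source. This strand has at most one top end, so $A$ changes by a factor between $e^{-1}$ and $e$. The source is now adjacent to the hop at time $-\tau$. Rises and falls of $n_z$ alternate, so the hop leaves $z$, say towards $w$. Merging as in (b) gives $\hat\alpha\in\Omega((w,-\tau),y)$ and

$$
|\Delta F|\le C\epsilon^2K^0_{zw}\,A(\hat\alpha)B(\alpha').
$$

The value of $n_z(-\tau)$ in $\hat\alpha$ tells whether the source preceded or followed the hop. The merging, the flip and the exchange can therefore all be undone, and the map is again injective and measure-preserving. By Eq. (11), the contribution is at most $C\epsilon^2\sum_{z,w}K^0_{zw}I(z,w)$.

Adding (a), (b) and (c) and dividing by $Z_0Z_1$ proves Eq. (10). ∎

We use the theorem in a summed form. Define

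$$
d_u=\sum_wD_{uw},\qquad Y=\sum_u(G_1e^{K^1})(x_0,u)\,d_u.
$$

If $K^0$ has bounded row sums, then for every $f\ge0$,

$$
\sum_y|G_1(x_0,y)-G_0(x_0,y)|\,f(y)\le C\,Y\max_w\,(G_0f)(w). \tag{13}
$$

As a first application, take two homogeneous gases on the torus, with parameters $(\beta',0)$ and $(\beta,\mu)$. Choose $f=1$ and $\epsilon=\beta|\mu|\le1$. For bounded $\beta$ and $\beta'$, Eq. (13) gives

$$
\left|\frac1{\chi_M(\beta,\mu)}-\frac1{\chi_M(\beta',0)}\right|\le C\big(|\beta-\beta'|+\mu^2\big), \tag{14}
$$

uniformly in $M$.

At $\mu=0$, Eq. (14) shows that $1/\chi(\beta)$ is locally Lipschitz, as in the classical proof of the mean-field bound on the susceptibility [13]. Since $\chi(0)=\frac12$, we obtain $\beta_c>0$ and $\chi(\beta)\to\infty$ as $\beta\uparrow\beta_c$.

The $\mu^2$ term is a rigorous counterpart of the flat top of the phase boundary used in Ref. [7]. It gives $\chi(\beta_c,\mu)\ge c/\mu^2$. A boundary falling linearly in $|\mu|$ would instead lead one to expect $|\mu|^{-\nu(2-\eta)}\approx|\mu|^{-1.32}$.

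### A. TSS at $\mu=0$

We state the main bound for any potential that vanishes to order $q$ near $x_0$, so that it also covers $\mu>0$. Let $X_u=(1+|u-x_0|)/l$, with $l\ge1$.

**Theorem 2.** Let $\beta=\beta_c$ and $1\le q\le p\le j$. Enclose the gas in a cubic box with hard walls, whose boundary sites are at distance at least $l$ from $x_0$. Suppose that, for some $\kappa$ and all neighbouring sites $u,w$ of the box,

$$
h_u\le\kappa,\qquad|h_u|\le\kappa\,(X_u^q+X_u^p),\qquad|h_u-h_w|\le\frac\kappa l\,(X_u^{q-1}+X_u^{p-1}). \tag{15}
$$

Then, with $c>0$ depending only on $\kappa$, $p$, $q$ and $j$,

$$
1+\xi_j\ge c\,l^{\,q/(q+1+q/j)}. \tag{16}
$$

*Proof.* Put $\rho=1+\xi_j$. We may assume $\rho\le l$, since otherwise there is nothing to prove.

Embed the box in a torus of large even side $M$. Model 1 is the trapped gas, with no hopping or potential outside the box and no hopping across its walls. Model 0 is the homogeneous gas on the whole torus at $\beta'\in[\beta_c/2,\beta_c)$. The row $(G_1e^{K^1})(x_0,\cdot)$ is supported in the box, and $Y$ does not depend on $M$.

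Take $\epsilon\in(0,1]$. For $X_u\le1$ we have

$$
|r_u|\le\epsilon^{1-j/q}|\phi_u|^{j/q}\le C\epsilon^{1-j/q}X_u^j.
$$

The final bound also holds for $X_u\ge1$, where $|r_u|\le CX_u^p$. It covers the bonds cut by the walls as well, since $X_u\ge1$ there. Thus, in the box,

$$
d_u\le C\Big[\beta_c-\beta'+\epsilon^2+l^{-1}(X_u^{q-1}+X_u^{p-1})+\epsilon^{1-j/q}X_u^j\Big].
$$

The matrix $(K^1)^n$ has range $n$ and row sums at most $(3\beta_c)^n$. Hence $\sum_u(e^{K^1})_{yu}X_u^k\le CX_y^k$ for $0\le k\le j$. By the inequalities of Hölder and Minkowski, the average of $X_y^k$ with weight $G_1(x_0,y)/\chi_t$ is at most $(\rho/l)^k$. Therefore

$$
\frac Y{\chi_t}\le C\,(\beta_c-\beta'+E),\qquad E=\epsilon^2+\frac{\rho^{q-1}}{l^q}+\epsilon^{1-j/q}\Big(\frac\rho l\Big)^j. \tag{17}
$$

We now apply Eq. (13) twice. With $f=1$ it gives $\chi_M(\beta')-\chi_t\le CY\chi_M(\beta')$. Letting $M\to\infty$,

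$$
1\le\frac{\chi_t}{\chi(\beta')}+CY. \tag{18}
$$

Next let $f$ be the indicator of $|y-x_0|\le2\rho$. By Markov's inequality this ball carries at least half of $\chi_t$. Equations (13) and (8) then give, as $M\to\infty$,

$$
\chi_t\le C\rho^2(1+Y). \tag{19}
$$

Use Eq. (18) to bound the term $1$ in Eq. (19), divide by $\chi_t$, and let $\beta'\uparrow\beta_c$. Take the same limit in Eq. (18) itself. With Eq. (17), we obtain for every $\epsilon\in(0,1]$

$$
\rho^2E\ge c,\qquad\chi_tE\ge c. \tag{20}
$$

Choose $\epsilon=c'/\rho$, with $c'$ so small that the first term of $\rho^2E$ is at most $c/2$. One of the other two terms must then be bounded below, so that

$$
\rho^{q+1}\ge c\,l^q\qquad\text{or}\qquad\rho^{\,j+j/q+1}\ge c\,l^j.
$$

Either alternative implies Eq. (16). ∎

At $\mu=0$, the trap of Eq. (1) satisfies Eq. (15) with $x_0=0$ and $q=p$. This proves Eq. (3). For a harmonic trap,

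$$
1+\xi_j\ge c\,l^{\,2j/(3j+2)}.
$$

Already $j=5$ gives the exponent $10/17=0.588$, which exceeds $\theta(2)=0.573$. Letting $j\to\infty$ gives $\theta\ge2/3$.

The bound improves slightly if one also assumes the TSS form $\chi_t=O(l^{\theta(2-\eta)})$, with $0\le\eta<1$ and $\theta<1$. In the second inequality of Eq. (20), take $\epsilon=l^{-q(1-\theta)+\zeta}$ with small $\zeta>0$. For large $j$ the third term of $E$ is negligible. Letting $\zeta\to0$, we find

$$
\theta(2-\eta)\ge\min\{2q(1-\theta),\ q-(q-1)\theta\}.
$$

Both alternatives imply

$$
\theta\ge\theta_*(q)\equiv\frac{2q}{2q+2-\eta},\qquad\theta_*(2)=0.671. \tag{21}
$$

### B. Finite-size trap-size scaling

Reference [7] also studies $\chi_t$ and the second moment length in a box of side $L$, as functions of $L/l^\theta$. Theorem 1 constrains these observables directly.

Let model 0 be the same box at the same temperature, with $\mu=0$ and no trap. Write $\bar\chi_L=\max_w\sum_yG_0(w,y)$, and take $\epsilon=\max_u|\phi_u|$, assumed to be at most one. Equation (13) becomes

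$$
\frac1{\chi_t}\sum_y|G_1(0,y)-G_0(0,y)|\le C\,\bar\chi_L\left[\mu^2+\Big(\frac Ll\Big)^{2p}+\frac{L^{p-1}}{l^p}\right]. \tag{22}
$$

This holds at every temperature. When the right-hand side tends to zero, the ratio of the trapped and untrapped susceptibilities tends to one. The difference between the two values of $\xi_2/L$ then tends to zero as well.

Suppose now that the *untrapped* box obeys the usual finite-size bound $\bar\chi_L=O(L^{2-\eta})$ at $T_c$, with $0\le\eta<1$. At $\mu=0$, the trap then has no asymptotic effect as long as $L\ll l^{\theta_*(p)}$. Scaling functions of $L/l^\theta$ with $\theta<\theta_*(p)$ would have to be constant. In particular, no nontrivial asymptotic collapse is possible with $\theta(2)$ in a harmonic trap.

The same conclusion holds at this temperature throughout the window $|\mu|=O(l^{-p(1-\theta_*)})$, which is $O(l^{-0.658})$ for $p=2$. Exact tuning to $\mu=0$ is therefore unnecessary.

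### C. TSS at $\mu>0$

For $\mu>0$, the local chemical potential $h$ vanishes on the sphere of radius $r_0=\mu^{1/p}l$. Slightly below the half-filling critical temperature, the local-density picture gives a superfluid shell around this sphere. Its two surfaces are each predicted to have the exponent $\theta(1)=0.402$ [8]. They merge at $\beta=\beta_c$, which is the case we consider. This temperature differs from the value $T_c(\mu)$ simulated in Ref. [7].

Choose $x_0$ within unit distance of the sphere. Then $\big||u|-r_0\big|\le lX_u$, and the mean value theorem gives

$$
|h_u|\le p\,(\mu^{1/p}+X_u)^{p-1}X_u,\qquad|h_u-h_w|\le\frac pl\,(\mu^{1/p}+2X_u)^{p-1}.
$$

Since also $h\le\mu$, Eq. (15) holds with $q=1$. For every $\mu>0$ and $j\ge p$, Theorem 2 yields

$$
1+\xi_j\ge c\,l^{\,j/(2j+1)},\qquad\text{hence}\qquad\theta\ge\frac12. \tag{23}
$$

The ordinary edge exponent therefore cannot describe the merged surface. The argument of Ref. [7], applied to a locally linear potential, suggests $\theta(2)=0.573$ there, which is consistent with Eq. (23).

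## IV. Conclusions

We have proved that the hard-core BH model at half filling is less sensitive to a trap than standard TSS predicts. The mechanism is the flip symmetry of Lemma 1. It moves the slice weight of a potential into the reference model at a cost of second order, without changing that model's equal-time correlations.

For a harmonic trap, the bounds compare with the scaling predictions as follows.

| Location, at $\beta=\beta_c$ | Standard exponent | Proved bound | Prediction with the power doubled |
|---|---|---|---|
| Trap centre, $\mu=0$ | $0.573$ | $\theta\ge2/3$ | $0.729$ |
| Half-filled shell, $\mu>0$ | $0.402$ | $\theta\ge1/2$ | $0.573$ |

In both cases the standard exponent is excluded. The only external inputs are the two results of Ref. [12], so the proof extends to every dimension $d\ge3$. The bound $p/(p+1)$ equals $\theta(2p)$ at the mean-field value $\nu=\frac12$. It is therefore expected to be optimal for $d>4$.

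We have not proved a matching upper bound, and the equality $\theta=\theta(2p)$ in three dimensions remains a prediction. Theorem 1 bounds the absolute variation along the switching path and discards cancellations. This replaces $1/\nu$ by $2-\eta$ in Eq. (21). The proof also relies on the hard-core constraint, and its extension to finite on-site repulsion is open.

## Appendix: Imaginary-time dynamics

We prove Eq. (5). A related estimate for bounded couplings is Lemma A.1 of Ref. [9]. The version below requires only an upper bound on the potential, as is needed for a trap.

Times are taken modulo one. For $0<\tau<1$, let

$$
g_u(\tau)=G(x,(u,\tau))=Z^{-1}\,{\rm Tr}\big[e^{-(1-\tau)\mathcal H}\,b_u\,e^{-\tau\mathcal H}\,b_x^\dagger\big].
$$

Differentiation in $\tau$ replaces $b_u$ by

$$
[\mathcal H,b_u]=\phi_ub_u+\sum_wK_{uw}(1-2n_u)\,b_w.
$$

In the occupation basis, $e^{-\tau\mathcal H}$, $b$ and $b^\dagger$ have non-negative entries, while $1-2n_u$ is diagonal with entries $\pm1$. Hence $\dot g\le(\phi_++K)g$ componentwise. Since $K$ has non-negative entries, it follows that

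$$
g(\tau)\le e^{\phi_+}e^Kg(0^+).
$$

Now $g_u(0^+)=\langle b_ub_x^\dagger\rangle\le2G(x,u)$, including the case $u=x$. This proves the first bound in Eq. (5).

Transposing inside the trace and translating in time gives $G((w,\tau),y)=G(y,(w,-\tau))$. The second bound then follows from the first and the symmetry of $G$ and $K$.
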